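# Theta functions and divisor pushforwards on compactified Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Molcho and Pixton related pushforwards of monomials in divisors on a universal fine compactified Jacobian to the double ramification formula. We give a short proof of their theorem, in the Chow ring and for every nondegenerate stability condition. We read off the Chern character of the bundle of theta functions of order $r$ from the Fourier series of these functions, and let $r\to\infty$. This gives a closed formula for all the pushforwards, from which the theorem follows by an elementary lemma on graphs.

## 1. Introduction

Let $n\ge1$ and $\overline{\mathcal M}=\overline{\mathcal M}_{g,n}$, over a field of characteristic zero. Chow rings have rational coefficients.

A stability condition $\epsilon$ of degree $d$ assigns rational numbers with sum $d$ to the vertices of each stable graph, compatibly with isomorphisms and edge contractions. If $\epsilon$ is nondegenerate, the compactified Jacobian $\overline J$ is a smooth Deligne–Mumford stack, and $\pi:\overline J\to\overline{\mathcal M}$ is representable, proper and flat of relative dimension $g$ [KP]. It parametrizes rank one torsion-free sheaves $F$ of degree $d$ such that
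$$\deg F_Y>\epsilon(Y)-\tfrac12|Y\cap Y^c| \tag{1}$$
for every proper subcurve $Y$, where $F_Y$ is $F|_Y$ modulo torsion.

The universal sheaf is the pushforward of a line bundle $L$ on the universal quasi-stable curve, which we trivialize along the marking $x_1$. Write $\langle\ ,\ \rangle$ both for the Deligne pairing and for its first Chern class, which is the pushforward of the product of the two first Chern classes. Put
$$\Theta=-\tfrac12\langle L,L\rangle,\qquad \xi_i=\langle L,x_i\rangle,\qquad \kappa_{0,1}=\langle L,\omega_{\log}\rangle .$$

Let $\mathsf{DR}^c_g(b;\mathsf a)$ be the codimension $c$ part of Pixton's formula, recalled in (3) below. We regard it as a polynomial in $b,a_2,\dots,a_n$, using $\sum a_i=(2g-2+n)b$.

**Theorem A** ([BMP, Theorem 1.1]). *Let $\epsilon$ be nondegenerate, let $\ell,m,k_2,\dots,k_n\ge0$, and put*
$$Z=\pi_*\Big(\frac{\Theta^\ell}{\ell!}\,\frac{(-\kappa_{0,1})^m}{m!}\prod_{i=2}^n\frac{\xi_i^{k_i}}{k_i!}\Big)\in \mathsf{CH}^*(\overline{\mathcal M}).$$

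*(a) If $2\ell+m+\sum k_i<2g$, then $Z=0$.*

*(b) If $2\ell+m+\sum k_i=2g$, then $Z=(-1)^{g-\ell}\,[\mathsf{DR}_g^{g-\ell}(b;\mathsf a)]_{b^ma_2^{k_2}\cdots a_n^{k_n}}$. In particular, $Z$ is independent of $\epsilon$.*

*(c) In all cases $Z$ is tautological.*

### Previous work

The proof in [BMP] is the only one I know. It uses:

- a logarithmic desingularization of Arinkin's kernel, and the resulting derived equivalence;
- Todd classes of residue sheaves;
- logarithmic Abel–Jacobi theory and the universal double ramification formula of [BHPSS];
- a genus recursion for the Fourier transform;
- two new identities for Pixton's formula, which rest on Zagier's spanning tree formula.

That paper also proves (a) in cohomology using the perverse filtration. It gives no closed formula when $2\ell+m+\sum k_i>2g$. Theorem A is applied in [BMSY], and the Fourier method is developed for abelian fibrations of torus rank at most one in [BFIM].

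### What is new

Our proof uses none of the listed ingredients and no induction on the genus. Its only degeneration computation is at curves with one node. It also yields a closed formula covering all exponents, which I have not found in the literature. To state it we need some notation.

Orient the edges of a connected graph $\Gamma=(V,E)$ and put $\partial e=\mathrm{head}(e)-\mathrm{tail}(e)$. For $\phi\in\mathbb R^V$ with integer sum, let
$$W_\Gamma(\phi)=\{w\in(\mathbb R/\mathbb Z)^E:\ \partial w\equiv\phi \bmod \mathbb Z^V\}.$$
This is a coset of the torus $H_1(\Gamma,\mathbb R/\mathbb Z)$, and $dw$ denotes its invariant probability measure. Let $\|x\|$ be the distance from $x$ to the nearest integer.

A *piecewise power series* $f$ is a collection of series $f_\Gamma\in\mathbb Q[[y_e:e\in E(\Gamma)]]$, one for each stable graph, invariant under isomorphisms and satisfying $f_\Gamma|_{y_e=0}=f_{\Gamma/e}$. With $j_\Gamma$ the gluing map, it defines the tautological class
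$$\Phi(f)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{k\in\mathbb Z_{>0}^{E(\Gamma)}}[f_\Gamma]_{y^k}\ j_{\Gamma*}\prod_{e=(h,h')}(-\psi_h-\psi_{h'})^{k_e-1}. \tag{2}$$

For a $\mathbb Q$-line bundle $A$ on the universal stable curve, write $\underline{\deg}\,A$ for its multidegree, and put
$$\Theta_A=-\tfrac12\langle L-A,L-A\rangle .$$

**Theorem B.** *If $\epsilon=\underline{\deg}\,A$ is nondegenerate, then*
$$\pi_*\exp(\Theta_A)=\Phi\Big(\int_{W_\Gamma(\epsilon)}\exp\Big(\frac12\sum_{e}\|w_e\|^2y_e\Big)dw\Big).$$

For example, take $g=n=1$ and $A=0$. Then $\Theta$ is the zero section plus $\psi_1$, so $\pi_*\Theta^2/2=\psi_1/2$ has degree $\frac1{48}$. The right side gives $\frac12\int_{-1/2}^{1/2}\frac{w^2}{2}\,dw=\frac1{48}$.

Compare Theorem B with Pixton's formula [JPPZ]. Put
$$B=\sum a_ix_i-b\,\omega_{\log},\qquad D(B)=-\tfrac12\langle B,B\rangle=\tfrac12\sum a_i^2\psi_i-\tfrac12b^2\kappa_1 .$$
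In the notation (2), its definition reads
$$\mathsf{DR}_g(b;\mathsf a)=e^{D(B)}\,\Phi\Big(r^{-h^1(\Gamma)}\sum_{\substack{w\in\{0,\dots,r-1\}^E\\ \partial w\equiv\underline{\deg}B \bmod r}}\exp\Big(\frac12\sum_e w_e(r-w_e)y_e\Big)\Big)\Big|_{r=0}. \tag{3}$$

We prove Theorem B in §§3–4 and deduce Theorem A in §§5–6.

The idea of computing a Chern character from a projectively flat structure and its boundary exponents comes from Esnault–Viehweg [EV, Appendix B] and from the work of Marian–Oprea–Pandharipande–Pixton–Zvonkine on Verlinde bundles [MOPPZ]. Those results are cohomological. Here the monodromy is finite, which lets us work in the Chow ring, much as for toric vector bundles [Pa].

## 2. Standard facts

All our spaces and classes are defined over $\mathbb Q$, and field extensions are injective on rational Chow groups. So we work over $\mathbb C$.

We use Grothendieck–Riemann–Roch, the classical facts about theta functions and periods recalled in §3, and the following.

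**(F1)** [KP, Fact 1 and §§3–5]. Every stability condition is the multidegree of a rational combination of the $x_i$, of $\omega_{\log}$, and of the components of the universal curve over the separating boundary divisors. Nondegeneracy is an open condition, and a small perturbation of a nondegenerate $\epsilon$ does not change $\overline J$.

**(F2)** (Deligne; see [ACG, XIII.5]). For a line bundle $X$ on a family of nodal curves,
$$\det H^\bullet(X)^{2}\cong\langle X,X\otimes\omega^{-1}\rangle\otimes\det H^\bullet(\mathcal O)^{2}.$$

**(F3)** [Si, §1], [HL, §4.3]. Let $(C,H)$ be a polarized projective scheme. The moduli space of semistable sheaves with Hilbert polynomial $P$ has an ample line bundle whose pullback to the base of a family $F$ is a positive power of
$$\det H^\bullet(F\otimes H^j)^{P(i)}\otimes\det H^\bullet(F\otimes H^i)^{-P(j)},\qquad\text{for some } j\gg i\gg0 .$$

**(F4)** [HS], [MPS], [HMPPS]. The map $\Phi$ is a ring homomorphism. A smooth subdivision of the cone complex of $\overline{\mathcal M}$ gives a toroidal blowup $\widetilde{\mathcal M}$. Compatibly with pullback, $\Phi$ extends to a ring homomorphism from piecewise power series on the subdivision to $\mathsf{CH}^*(\widetilde{\mathcal M})$. It sends a piecewise linear function to the corresponding boundary divisor.

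**(F5)** [JPPZ, Appendix, Proposition 3″]. Let $\Gamma$ be connected, let $a\in\mathbb Z^V$ have sum zero, and let $P\in\mathbb Q[w_e:e\in E]$. Then
$$r^{-h^1(\Gamma)}\sum_{w\in\{0,\dots,r-1\}^E,\ \partial w\equiv a \bmod r}P(w)$$
is a polynomial in $r$ for $r\gg0$. This is the fact that makes (3) well defined. We denote the constant term by $S_{\Gamma,P}(a)$.

## 3. The bundle of theta functions

Fix $A$ as in Theorem B. Tensoring both $L$ and $A$ by a power of $\omega_{\log}$ changes neither side of that theorem. So we may assume that $A$ and $A-\frac12\omega$ are relatively ample. Choose $N$ such that $\mathcal A=NA$ is a relatively very ample line bundle.

For $r$ a positive multiple of $2N^2$, put
$$\mathcal L_r=\langle L^N\mathcal A^{-1},L^N\mathcal A^{-1}\rangle^{-r/2N^2},\qquad \mathcal V_r=\pi_*\mathcal L_r .$$
Then $c_1(\mathcal L_r)=r\Theta_A$. The next lemma is known (see for instance [Vi]).

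**Lemma 1.** *The class $\Theta_A$ is $\pi$-ample.*

*Proof.* It suffices to treat the fibre over a single curve $C$. Let $H$ be a line bundle that is a positive multiple of $A-\frac12\omega$. Put $\delta=\deg H$ and $\chi=d+1-g$, so that $A=\frac12\omega+\frac\chi\delta H$.

Since $\deg\omega|_Y=|Y\cap Y^c|-2\chi(\mathcal O_Y)$, inequality (1) says that $\chi(F_Y)>\frac\chi\delta\deg H|_Y$. This is stability with respect to $H$. So the fibre maps finitely to the moduli space in (F3), with $P(j)=\chi+\delta j$.

On the fibre, (F2) gives $c_1\det H^\bullet(F\otimes H^j)=\frac12\langle L,L-\omega\rangle+j\langle L,H\rangle$. Hence the bundle displayed in (F3) has class
$$(j-i)\,\delta\,\big(\Theta+\langle L,\tfrac12\omega+\tfrac\chi\delta H\rangle\big)=(j-i)\,\delta\,\Theta_A .\qquad\square$$

From now on $r$ is large. Then $\mathcal L_r$ has no higher direct images, and $\mathcal V_r$ is a vector bundle.

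### 3.1. Smooth curves

Write $\mathbf e(x)=e^{2\pi ix}$. Let $C$ be a smooth curve. A symplectic basis $(\alpha_i,\beta_i)$ of $H_1(C,\mathbb Z)$ gives normalized differentials $\eta_1,\dots,\eta_g$, a period matrix $\tau$, and a uniformization $\mathbb C^g\to\mathrm{Pic}^0(C)$, written $z\mapsto[z]$.

The line bundle $\mathcal T=\langle L,L\rangle^{-1}$ on $\mathrm{Pic}^0(C)$ is canonically trivialized at the origin. By (F2), it is isomorphic to $\det H^\bullet(L\otimes\varkappa)^{-2}$ for any theta characteristic $\varkappa$. By Riemann's theorem, the canonical section of the latter bundle has the same divisor as $\vartheta^2$, where $\vartheta$ is a Riemann theta function with half-integer characteristic.

Thus the pullback of $\mathcal T$ to $\mathbb C^g$ has a unique trivialization $\sigma$ that extends the given one at $z=0$ and has the standard factor of automorphy. In this trivialization, sections of $\mathcal T^{r/2}$ are the entire functions satisfying
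$$f(z+\tau k+k')=\mathbf e\big(-\tfrac r2k^t\tau k-rk\cdot z\big)f(z)\qquad(k,k'\in\mathbb Z^g).$$
They have the basis
$$\theta_\mu(z,\tau)=\sum_{k\in\mu+\mathbb Z^g}\mathbf e\big(\tfrac r2k^t\tau k+rk\cdot z\big),\qquad\mu\in\tfrac1r\mathbb Z^g/\mathbb Z^g .$$

A *marking* of $C$ consists of a symplectic basis and an $N$-th root $M$ of $\mathcal A|_C$. By bilinearity, $L\mapsto L\otimes M^{-1}$ identifies $\mathcal L_r$ with $\mathcal T^{r/2}$. So a marking gives a basis $\theta^M_\mu$ of the fibre of $\mathcal V_r$. We record how this basis depends on the marking.

*Changing the root.* Let $M'=M\otimes[\tau p+q]$ with $p,q\in\frac1N\mathbb Z^g$. The bundle $\mathcal L_r$ is the pullback of $\mathcal T^{r/2N^2}$ under $L\mapsto L^N\mathcal A^{-1}$. So the two trivializations differ by the factor of automorphy of $\mathcal T^{r/2N^2}$ at the period $N(\tau p+q)$.

Explicitly, a section given by $f(z)$ for $M$ is given by $\mathbf e(\frac r2p^t\tau p+rp\cdot z)\,f(z+\tau p+q)$ for $M'$. Completing the square gives
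$$\theta^M_\mu=\mathbf e(r\mu\cdot q)\,\theta^{M'}_{\mu+p}. \tag{4}$$

*Changing the symplectic basis.* Let $\mathsf g=\begin{pmatrix}*&*\\ \mathsf c&\mathsf d\end{pmatrix}\in\mathrm{Sp}_{2g}(\mathbb Z)$ and $K=\mathsf c\tau+\mathsf d$. For even $r$, the theta transformation formula ([Ig], [BL, §8.6]) gives
$$\theta_\mu(K^{-t}z,\mathsf g\tau)=\det(K)^{1/2}\,\mathbf e\big(\tfrac r2z^tK^{-1}\mathsf cz\big)\sum_\nu u_{\mu\nu}\,\theta_\nu(z,\tau).$$
The matrix $(u_{\mu\nu})$ is independent of $z$ and $\tau$. For $\mathsf g$ in a subgroup of finite index, it is an eighth root of unity times the identity. The exponential factor is the change of the trivialization $\sigma^{r/2}$. The generator $\eta=\eta_1\wedge\dots\wedge\eta_g$ of the determinant of the Hodge bundle $\mathbb E$ changes by $\det(K)^{-1}$.

Together these two formulas prove:

**Lemma 2.** *The frames $\theta^M_\mu\otimes\theta^M_\nu\otimes\eta$ define a flat structure with finite monodromy on $\mathcal V_r^{\otimes2}\otimes\det\mathbb E$ over $\mathcal M_{g,n}$.* $\square$

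### 3.2. Curves with one node

Let $U$ be a small polydisc chart of $\overline{\mathcal M}$ around a curve with exactly one node, with smoothing parameter $t$. Let $G\to U$ be the family of groups of line bundles of multidegree zero. Multiplication by a positive integer is étale and surjective on $G$. So, locally on $U$, a line bundle has a $j$-th root whenever its multidegree is divisible by $j$.

Choose the symplectic basis so that the vanishing cycle $\gamma$ lies in $\bigoplus\mathbb Z\alpha_i=\mathbb Z^g$. Then $\gamma$ is zero if the node is separating, and primitive otherwise. It is classical [Fay, Ch. III] that the $\eta_i$ extend to a frame of $\mathbb E$ on $U$, and that
$$\tau=\frac{\log t}{2\pi i}\,\gamma\gamma^t+\tau_0\qquad\text{with $\tau_0$ holomorphic on }U. \tag{5}$$
Since $\mathrm{Lie}\,G=\mathbb E^\vee$, the map $z\mapsto[z]$ extends to the exponential map $\mathbb C^g\times U\to G$, which is a surjective local isomorphism. The bundle $\mathcal T=\langle L,L\rangle^{-1}$ is defined on all of $G$ and is trivialized along the zero section.

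**Lemma 3.** *The trivialization $\sigma$ extends to a trivialization of $\mathcal T$ over $\mathbb C^g\times U$.*

*Proof.* The monodromy $\tau\mapsto\tau+\gamma\gamma^t$ preserves the factor of automorphy, so $\sigma$ is single-valued on $t\ne0$. If the node is separating, then $G$ is a family of abelian varieties, and the claim follows from the seesaw principle.

Otherwise the curves are irreducible, so the family carries a line bundle $\varkappa$ with $\varkappa^2\cong\omega$. The canonical section of $\det H^\bullet(L\otimes\varkappa)^{-2}\cong\mathcal T$ is holomorphic on $G$. For $t\neq0$ it equals $h\vartheta^2\sigma$, where $h$ is a nowhere vanishing function on the base.

After adjoining $t^{1/8}$, formula (5) shows that $\vartheta$ is holomorphic across $t=0$. So $h\sigma$ is meromorphic, with divisor supported on the irreducible hypersurface $t=0$. Hence $\sigma'=t^{j}h\sigma$ is a trivialization for some $j$. Both $\sigma$ and $\sigma'$ restrict to trivializations along $z=0$, so $t^jh$ is a unit. $\square$

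### 3.3. A frame near an arbitrary stable curve

Let $W_\Gamma(\epsilon)[r]$ be the set of $w\in W_\Gamma(\epsilon)$ with $rw=0$. Since $r\epsilon$ is integral, this is a coset of $H_1(\Gamma,\frac1r\mathbb Z/\mathbb Z)$.

Let $U$ be a small polydisc chart around a stable curve with dual graph $\Gamma$ and smoothing parameters $t_e$. Mark a nearby smooth fibre so that all vanishing cycles $\gamma_e$ lie in $\bigoplus\mathbb Z\alpha_i=\mathbb Z^g$. Continue the marking analytically over $U^\circ=\{\prod t_e\ne0\}$.

**Proposition 4.** *There is a surjection $\mu\mapsto w(\mu)$ from $\frac1r\mathbb Z^g/\mathbb Z^g$ to $W_\Gamma(\epsilon)[r]$, with all fibres of size $r^{g-h^1(\Gamma)}$, such that the sections*
$$\prod_e t_e^{-\frac r2\|w_e(\mu)\|^2}\cdot\theta^M_\mu \tag{6}$$
*form a holomorphic frame of $\mathcal V_r$ on $U$. Moreover, $\eta$ is a frame of $\det\mathbb E$ on $U$.*

*Proof.* **Step 1: the weights.** The vanishing cycles cut a smooth fibre into pieces $C_v$, one for each vertex. Orient $\gamma_e$ as a boundary circle on the head side of $e$.

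Choose a section $\varrho$ of $\mathcal A$ over $U$ that does not vanish near the nodes. Its local $N$-th roots are sections of $M$. Let $\mathbf e(w_e(M))$ be their monodromy along $\gamma_e$. Since $\varrho$ has $N\epsilon(v)$ zeros on $C_v$, we have $\partial w(M)\equiv\epsilon$. So $w(M)\in W_\Gamma(\epsilon)[r]$.

The torsion line bundle $[\tau p+q]$ has holonomy $\mathbf e(p_i)$ along $\alpha_i$. Therefore
$$w_e(M\otimes[\tau p+q])=w_e(M)+p\cdot\gamma_e . \tag{7}$$

Define $w_e(\mu)=w_e(M)-\mu\cdot\gamma_e$. Intersecting with the vanishing cycles gives a surjection $H_1(C,\mathbb Z)\to H_1(\Gamma,\mathbb Z)$ that kills the $\alpha_i$. Hence $k\mapsto(k\cdot\gamma_e)_e$ maps $\mathbb Z^g$ onto $H_1(\Gamma,\mathbb Z)$. This proves the assertions about the map $\mu\mapsto w(\mu)$.

**Step 2: reduction to one node.** The sections (6) form a multivalued frame on $U^\circ$, and $\pi_1(U^\circ)$ is generated by loops around the divisors $t_e=0$. By Hartogs' theorem, applied to the sections and to their determinant, it suffices to show that they form a single-valued holomorphic frame near every point where exactly one $t_e$ vanishes. The same reduction, together with §3.2, proves the claim about $\eta$.

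Fix such a point. Write $t=t_e$ and $\Delta=\{t=0\}$.

**Step 3: choosing a root that extends.** If $e$ is nonseparating, put $u=0$ and $\mathcal A'=\mathcal A$.

If $e$ is separating, let $Y$ be one of the two components over $\Delta$. By (1), the stable sheaves there are the line bundles whose degree $d_Y$ on $Y$ satisfies $|\epsilon(Y)-d_Y|<\frac12$. Put $u=\epsilon(Y)-d_Y$ and $\mathcal A'=\mathcal A(NuY)$. Then $\mathcal A'$ has degree $Nd_Y$ on $Y$.

In both cases $\mathcal A'$ has an $N$-th root $M'$ on the family near our point. Tensoring with $M'$ identifies $G$ with the locus of line bundles in $\overline J$. The complement of this locus has codimension at least two.

For any line bundle $X$ we have $\langle X,\mathcal O(Y)\rangle=\mathcal O(\deg(X|_Y)\,\Delta)$, compatibly with the trivializations off $\Delta$. Since $\deg\mathcal O(Y)|_Y=-1$, bilinearity gives in both cases
$$\mathcal L_r|_G=\mathcal T^{r/2}\big(\tfrac r2u^2\Delta\big). \tag{8}$$

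**Step 4: the Fourier series.** Off $\Delta$, the bundle $M'$ is a root of $\mathcal A$, say $M'=M\otimes[\tau p+q]$. By (4) and (5), $\theta^M_\mu$ is a nonzero constant times
$$\theta^{M'}_{\mu+p}=\sum_{k\in\mu+p+\mathbb Z^g}t^{\frac r2(k\cdot\gamma_e)^2}\,\mathbf e\big(\tfrac r2k^t\tau_0k+rk\cdot z\big).$$
The least exponent of $t$ is $\frac r2\|(\mu+p)\cdot\gamma_e\|^2$, because $\gamma_e$ is zero or primitive. The exponents differ by integers, because $r$ is even and $rk$ is integral.

Divide each series by its least power of $t$. We obtain single-valued functions that are holomorphic across $\Delta$. On each fibre over $\Delta$ they are nonzero Fourier series in $z$, with frequencies in the pairwise disjoint sets $r(\mu+p)+r\mathbb Z^g$. So they are linearly independent on that fibre.

By Lemma 3, formula (8) and Hartogs' theorem on $\overline J$, the $r^g$ sections
$$t^{-\frac r2\left(u^2+\|(\mu+p)\cdot\gamma_e\|^2\right)}\,\theta^M_\mu$$
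therefore form a frame of $\mathcal V_r$ near our point. It remains to identify the exponent.

- If $e$ is separating, then $\gamma_e=0$ and $w_e(\mu)\equiv\pm\epsilon(Y)$. So $\|w_e(\mu)\|=|u|$.
- If $e$ is nonseparating, then $u=0$. The section $\varrho$ has an $N$-th root in $M'$ on a neighbourhood of the node, so $w_e(M')=0$. By (7), $(\mu+p)\cdot\gamma_e\equiv-w_e(\mu)$.

In both cases the exponent is the one in (6). $\square$

## 4. Proof of Theorem B

For a linear form $\lambda=\sum\lambda_ey_e$, write $t^\lambda=\prod t_e^{\lambda_e}$.

**Lemma 5.** *Let $\mathcal E$ be a vector bundle of rank $\rho$ on $\overline{\mathcal M}$, with a flat structure of finite monodromy over $\mathcal M_{g,n}$. Suppose each stable graph $\Gamma$ is given a multiset $\{\lambda^1,\dots,\lambda^\rho\}$ of linear forms in the $y_e$ with nonnegative rational coefficients, compatibly with isomorphisms and contractions. Suppose that near each curve with graph $\Gamma$ there is a holomorphic frame $s_1,\dots,s_\rho$ of $\mathcal E$ such that the sections $t^{\lambda^i}s_i$ are flat. Then*
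$$\mathrm{ch}\,\mathcal E=\Phi\Big(\sum_i e^{\lambda^i}\Big)\in\mathsf{CH}^*(\overline{\mathcal M}).$$

*Proof.* Choose a smooth subdivision on each cone of which the $\lambda^i$ are totally ordered. The $i$-th smallest of them is a piecewise linear function, so it defines a boundary $\mathbb Q$-divisor $D_i$ on $\widetilde{\mathcal M}$. By (F4), the right side pulls back to $\sum e^{D_i}$.

Since the monodromy is finite, there is a smooth projective variety $X$ and a generically finite surjection $X\to\widetilde{\mathcal M}$ on which the monodromy becomes trivial. Pullback from $\overline{\mathcal M}$ to $X$ is injective on rational Chow groups. So it suffices to filter $\mathcal E_X$ with quotients $\mathcal O(D_i)$.

Let $\Lambda$ be the $\rho$-dimensional space of flat sections over the preimage of $\mathcal M_{g,n}$ in $X$. Near any point of $X$, after renumbering, the sections $f_i=t^{\lambda^i}s_i$ form a basis of $\Lambda$, the $t^{\lambda^i}$ are holomorphic functions with divisors $D_i$, and $t^{\lambda^i}$ divides $t^{\lambda^{i+1}}$. Finitely many such neighbourhoods cover $X$.

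Choose a complete flag $\Lambda_\bullet$ in general position with respect to these finitely many bases. On each neighbourhood there are then vectors
$$f_j'=f_j+\sum_{i>j}c_{ji}f_i\in\Lambda_j\qquad(c_{ji}\in\mathbb C),$$
and $f'_1,\dots,f'_j$ is a basis of $\Lambda_j$. The sections
$$t^{-\lambda^j}f'_j=s_j+\sum_{i>j}c_{ji}\,t^{\lambda^i-\lambda^j}s_i$$
again form a holomorphic frame. So $\Lambda_\bullet$ extends to a filtration of $\mathcal E_X$ by subbundles, which is algebraic by GAGA. A generator of $\Lambda_j/\Lambda_{j-1}$ gives a section of the $j$-th quotient with divisor $D_j$. $\square$

By Lemma 2 and Proposition 4, Lemma 5 applies to $\mathcal V_r^{\otimes2}\otimes\det\mathbb E$. The required compatibility holds because $W_\Gamma(\epsilon)[r]\to W_{\Gamma/e}(\epsilon)[r]$ is surjective with fibres of equal size. Taking the square root with constant term $r^g$ gives
$$\mathrm{ch}\,\mathcal V_r=e^{-c_1(\mathbb E)/2}\ \Phi\Big(r^{g-h^1(\Gamma)}\sum_{w\in W_\Gamma(\epsilon)[r]}\exp\Big(\frac r2\sum_e\|w_e\|^2y_e\Big)\Big).$$
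On the other hand, Grothendieck–Riemann–Roch gives
$$\mathrm{ch}\,\mathcal V_r=\pi_*\big(e^{r\Theta_A}\,\mathrm{td}(T_\pi)\big).$$

Divide the codimension $c$ part of both expressions by $r^{g+c}$ and let $r\to\infty$. All terms lie in a fixed finite-dimensional subspace of $\mathsf{CH}^c(\overline{\mathcal M})$, so the limit makes sense.

The second expression tends to $\pi_*\Theta_A^{g+c}/(g+c)!$. The first is the codimension $c$ part of
$$e^{-c_1(\mathbb E)/2r}\ \Phi\Big(r^{-h^1(\Gamma)}\sum_{w\in W_\Gamma(\epsilon)[r]}\exp\Big(\frac12\sum_e\|w_e\|^2y_e\Big)\Big).$$
The prefactor tends to $1$, and the sums are Riemann sums for the integrals in Theorem B. This proves Theorem B. $\square$

## 5. Sums and integrals have the same leading terms

Let $\Gamma=(V,E)$ be a connected graph and $P\in\mathbb Q[w_e:e\in E]$. For $\phi\in\mathbb R^V$ with integer sum, put
$$I_{\Gamma,P}(\phi)=\int_{W_\Gamma(\phi)}P(\bar w)\,dw,$$
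where $\bar w\in[-\frac12,\frac12)^E$ represents $w$.

A *chamber* is a connected component of the complement of the hyperplanes $\sum_{v\in V'}\phi_v\in\frac12\mathbb Z$, for $\emptyset\ne V'\subsetneq V$. If $e$ is not a bridge, then $w_e$ is uniformly distributed on $W_\Gamma(\phi)$. If $e$ is a bridge, then $w_e$ is constant and equal to one of the sums $\sum_{v\in V'}\phi_v$. So for $\phi$ in a chamber, each set $\{w_e=\frac12\}$ has measure zero, and $I_{\Gamma,P}$ is continuous at $\phi$.

**Lemma 6.** *Suppose $\deg P\le j$. Then $S_{\Gamma,P}$ is a polynomial of degree at most $j$. On each chamber, $I_{\Gamma,P}$ is a polynomial of degree at most $j$, with the same degree $j$ part as $S_{\Gamma,P}$.*

Polynomiality of $S_{\Gamma,P}$ is due to Pixton and Zagier [Pi], with another proof by Spelier [Sp]. The argument below reproves it.

*Proof.* We use induction on $j$, for all graphs at once. For $j=0$ both functions equal the constant $P$.

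Let $j\ge1$, fix an edge $e$, and put $P'=\partial P/\partial w_e$. Define
$$P_1(w)=P(w+e)-P(w),\qquad Q_0=P'|_{w_e=0},\qquad Q_1=P|_{w_e=1/2}-P|_{w_e=-1/2}.$$
We claim that, for $\phi$ in a chamber,
$$S_{\Gamma,P}(a+\partial e)-S_{\Gamma,P}(a)=S_{\Gamma,P_1}(a)-S_{\Gamma-e,\,Q_0}(a+\partial e), \tag{9}$$
$$\frac{d}{ds}\Big|_{s=0}I_{\Gamma,P}(\phi+s\,\partial e)=I_{\Gamma,P'}(\phi)-I_{\Gamma-e,\,Q_1}(\phi+\tfrac12\partial e), \tag{10}$$
where the last term of each line is omitted if $e$ is a bridge.

*Proof of (9).* Adding $1$ to $w_e$ modulo $r$ is a bijection from the weightings for $a$ to those for $a+\partial e$. It replaces $P(w)$ by $P(w+e)$, except that the value $w_e=r$ must be reset to $0$. So we must subtract the sum of
$$P|_{w_e=r}-P|_{w_e=0}=rQ_0+r^2(\cdots)$$
over the weightings for $a+\partial e$ with $w_e=0$.

If $e$ is not a bridge, these are the weightings of $\Gamma-e$, and $h^1(\Gamma-e)=h^1(\Gamma)-1$. By (F5), this gives the last term of (9). If $e$ is a bridge, then for large $r$ either all weightings have $w_e=0$ or none do. The factor $r$ then kills the constant term.

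*Proof of (10).* If $e$ is a bridge, translation by $se$ carries $W_\Gamma(\phi)$ to $W_\Gamma(\phi+s\,\partial e)$, and for small $s$ it adds $s$ to $\bar w_e$. This gives (10). Otherwise Fubini's theorem gives
$$I_{\Gamma,P}(\phi+s\,\partial e)=\int_{-1/2-s}^{1/2-s}I_{\Gamma-e,\ P|_{w_e=x+s}}(\phi-x\,\partial e)\,dx .$$
Differentiate at $s=0$. The points $\phi\pm\frac12\partial e$ lie in chambers and differ by an integer vector, so we obtain (10).

*The induction step.* The polynomials $P_1,P',Q_0,Q_1$ have degree at most $j-1$. The differences $P_1-P'$ and $Q_1-Q_0$ have degree at most $j-2$. Translation by $\frac12\partial e$ permutes the chambers. By induction, the right sides of (9) and (10) are therefore polynomials of degree at most $j-1$, with the same part of degree $j-1$.

The vectors $\partial e$ generate the lattice of integer vectors with sum zero. So $S_{\Gamma,P}$, and $I_{\Gamma,P}$ on each chamber, are polynomials of degree at most $j$. Their degree $j$ parts have the same derivative along every $\partial e$, and hence are equal. $\square$

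We apply the lemma to $P_k=\prod_e(w_e^2/2)^{k_e}/k_e!$, which has degree $2|k|$. The function $P_k(\bar w)$ is continuous on the torus. So $I_{\Gamma,P_k}$ is continuous everywhere, and the lemma describes it on the closure of each chamber.

## 6. Proof of Theorem A

Let $B=\sum a_ix_i-b\,\omega_{\log}$ range over the rational combinations of degree zero. These have coordinates $b,a_2,\dots,a_n$. Since $\xi_1=0$,
$$\langle L,B\rangle=-b\kappa_{0,1}+\sum_{i\ge2}a_i\xi_i .$$
Let $F^c(B)$ be the codimension $c$ part of
$$F(B)=\pi_*\exp\big(\Theta+\langle L,B\rangle\big).$$
It is a polynomial in $B$.

Put $j=m+\sum k_i$ and $c=\ell+j-g$. If $c<0$, then $Z=0$ for dimension reasons. Otherwise $Z$ is the coefficient of the degree $j$ monomial $b^ma_2^{k_2}\cdots a_n^{k_n}$ in $F^c$. Also
$$2\ell+j-2g=2c-j .$$
So case (a) is $j>2c$, and case (b) is $j=2c$, where $c=g-\ell$. Theorem A therefore follows from this statement:

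> The polynomial $F^c$ has tautological coefficients and degree at most $2c$. Its degree $2c$ part equals that of $(-1)^c\,\mathsf{DR}^c_g$.

By (F1), we can write $\epsilon=\underline{\deg}(A_0+B_0)$. Here $B_0$ is one of the divisors $B$, and $A_0$ is $d\,x_1$ plus a rational combination of components $Y$ over separating boundary divisors $\Delta_Y$.

The class $\langle L,Y\rangle$ is supported on the irreducible divisor $\pi^{-1}(\Delta_Y)$, so it is a multiple of $\pi^*\Delta_Y$. As $\xi_1=0$, it follows that $\langle L,A_0\rangle$ is the pullback of a boundary class. Expanding the square gives
$$\Theta_{A_0+B}=\Theta+\langle L,B\rangle+\pi^*\big(D(B)+D'(B)\big),$$
where $D'(B)$ is a tautological divisor class of degree at most one in $B$.

For $B$ near $B_0$, the stability condition $\underline{\deg}(A_0+B)$ is nondegenerate and defines the same $\overline J$. For these $B$, Theorem B gives
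$$F(B)=e^{-D(B)-D'(B)}\ \Phi\Big(\sum_k I_{\Gamma,P_k}\big(\underline{\deg}A_0+\underline{\deg}B\big)\,y^k\Big). \tag{11}$$
By (F5), we may replace $w_e(r-w_e)$ by $-w_e^2$ in (3). This gives
$$\mathsf{DR}_g(b;\mathsf a)=e^{D(B)}\ \Phi\Big(\sum_k(-1)^{|k|}\,S_{\Gamma,P_k}\big(\underline{\deg}B\big)\,y^k\Big). \tag{12}$$

There are only finitely many stable graphs. So we can restrict $B$ to a smaller nonempty open set on which, for every $\Gamma$, the vector $\underline{\deg}(A_0+B)$ stays in the closure of one chamber. By Lemma 6, in each codimension the right side of (11) is a polynomial in $B$ on this set. That polynomial is $F^c$, and its coefficients are tautological by (2).

Finally, compare (11) and (12) term by term. The divisor $D(B)$ is homogeneous quadratic in $B$, while $D'(B)$ has lower degree. The coefficient of $y^k$ contributes in codimension $|k|$. By Lemma 6, it has degree at most $2|k|$ in both formulas, and its parts of degree $2|k|$ differ by the sign $(-1)^{|k|}$.

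Hence $F^c$ has degree at most $2c$, and its degree $2c$ part is $(-1)^c$ times that of $\mathsf{DR}^c_g$. This proves (a), (b) and (c). $\square$
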